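\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\di}{div}
\newcommand{\m}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Good ideals and $p_g$-ideals from curve sections]
{Good ideals and $p_g$-ideals from curve sections of normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Okuma, Watanabe and Yoshida that a
two-dimensional normal local ring has a $p_g$-ideal, and has a good ideal if it
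is Gorenstein and not regular. Both ideals are lifted from a curve section, the
good ideal being the inverse image of a conductor. The proof is valid in every
characteristic and needs no Riemann--Roch formula and no vanishing theorem of
Grauert--Riemenschneider type.
\end{abstract}

\maketitle

\section{Introduction}

Lipman \cite{Li} proved that an integrally closed $\m$-primary ideal $I$ of a
rational surface singularity satisfies $I^2=QI$ for each minimal reduction $Q$.
To carry his theory over to an arbitrary two-dimensional normal local ring
$(A,\m)$, Okuma, Watanabe and Yoshida \cite{OWY1} introduced $p_g$-cycles.
A cycle $Z>0$ on a resolution $X\to\Spec A$ is a \emph{$p_g$-cycle} if
$\cO_X(-Z)$ is generated by global sections and
\[
\ell_A(H^1(X,\cO_X(-Z)))=p_g(A):=\ell_A(H^1(X,\cO_X)).
\]
The ideal $H^0(X,\cO_X(-Z))$ is then called a \emph{$p_g$-ideal}. Their main
application concerns the following class of ideals.

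\begin{defn}[Goto--Iai--Watanabe \cite{GIW}]
An $\m$-primary ideal $I$ is \emph{good} if $I^2=QI$ and $Q:I=I$ for some
minimal reduction $Q$ of $I$.
\end{defn}

The purpose of this note is to give a simpler proof of their main theorem
\cite[Theorem 4.1]{OWY1}, under the same hypotheses.

\begin{thm}[See Theorem \ref{t:main}]\label{t:intro}
Let $(A,\m)$ be a two-dimensional excellent normal local ring containing an
algebraically closed field $k\cong A/\m$.
\begin{enumerate}
\item Some resolution of $\Spec A$ carries a $p_g$-cycle.
\item If $A$ is Gorenstein and not regular, then $A$ has a good ideal.
\end{enumerate}
\end{thm}

The proof in \cite{OWY1} uses Laufer's vanishing theorem to find a cycle that
carries all of $H^1(\cO_X)$, and follows this cycle through a sequence of
blowing-ups. Part (2) is then deduced from the stability of $p_g$-ideals,
Kato's Riemann--Roch formula, a computation with the canonical cycle, and the
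criterion $e_0(I)=2\ell_A(A/I)$. Later the same authors characterized
$p_g$-ideals by their Rees algebras \cite{OWY2}. In \cite{OWY3} they gave a
variant of the construction based on the cohomological cycle, and removed the
Gorenstein hypothesis by computing the core of a $p_g$-ideal. Puthenpurakal
\cite{P1,P2} obtained $p_g$-ideals over perfect residue fields by descent from
Theorem \ref{t:intro}(1).

We work instead on a curve. Take $x\in\m$, and let $C$ be the coordinate ring
of the strict transform of $x=0$ on a resolution. It is a finite extension of
$B=A/xA$. Our ideals are inverse images in $A$ of principal ideals of $C$ that
lie in $B$. For (1), we take $C$ regular and a sufficiently small principal
ideal. For (2), we take $x$ general in $\m$ and use the conductor $B:C$.
The two defining equalities of a good ideal are then checked directly, without
using (1) or any higher cohomology.

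Two ingredients come from earlier work. Blowing up repeatedly along the strict
transform of a curve section, and the exact sequence \eqref{eq:H}, are taken
from \cite[(2.2) and Proposition 4.5]{OWY1}; see also \cite[Theorem 5.1]{OWY3}.
In dimension one, the description of good ideals as conductors of Gorenstein
overrings is due to Goto, Iai and Watanabe \cite{GIW}. What we add is the
lifting of such ideals from the curve to the surface. No result of
\cite{GIW,OWY1,OWY2,OWY3} is used in the proofs.

The note is arranged as follows. Section 2 fixes notation and collects standard
facts on curve sections. Section 3 studies the lifted ideals, and Section 4
deduces Theorem \ref{t:intro}. Section 5 is a supplement, not needed for that
theorem. It shows that the same construction also gives the stronger result of
\cite{OWY3}: every non-regular $A$ has a good ideal which is a $p_g$-ideal.

\section{Preliminaries}

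From now on, $(A,\m)$ and $k$ are as in Theorem \ref{t:intro}.

\subsection{Resolutions and cycles}
By \cite{Li2}, there is a resolution $X\to\Spec A$ on which $\m\cO_X$ is
invertible. We only consider resolutions whose reduced closed fiber
$E=\bigcup E_i$ is a curve; this merely excludes $X=\Spec A$ for regular $A$.
A \emph{cycle} is a divisor supported on $E$. For a cycle $Z\ge0$ we put
$I_Z=H^0(\cO_X(-Z))\subset A$, which is $\m$-primary if $Z>0$. We write $h^i$
for the length of $H^i$.

\subsection{Curve sections}\label{ss:curve}
Given a resolution $X$ and $0\ne x\in\m$, write
\[
\di_X(x)=W+H,
\]
where $W>0$ is a cycle and $H$ is an effective divisor containing no $E_i$.
We regard $H$ as a subscheme of $X$, and put
\[
B=A/xA,\qquad C=H^0(\cO_H).
\]
The class of $a\in A$ in $B$ is denoted by $\bar a$.

The scheme $H$ is proper over $A$ with finite fibers, so $H=\Spec C$ and $C$ is
a finite $B$-algebra. Its maximal ideals are the points of $H\cap E$. As $H$ is
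a divisor on a regular surface, $C$ is a one-dimensional Gorenstein ring. Hence
a parameter of $B$ is a non-zero-divisor of $C$. The map $B\to C$ is an
isomorphism away from $\m$, and $B$ is Cohen--Macaulay. Therefore
\[
B\subset C,\qquad \ell_A(C/B)<\infty,
\]
and $C$ lies in the total quotient ring of $B$. The \emph{conductor}
\[
\fc=B:C=\{b\in B\mid bC\subset B\}\cong\Hom_B(C,B)
\]
is an ideal of both $B$ and $C$, of finite colength.

\begin{lem}\label{l:principal}
If $A$ is Gorenstein, then $\fc$ is a principal ideal of $C$.
\end{lem}

\begin{proof}
If $R\to S$ is a finite local homomorphism of Gorenstein local rings of the same
dimension, then $\Hom_R(S,R)\cong S$, both being canonical modules of $S$
\cite[Theorem 3.3.7]{BH}. Apply this to the completion of $B$ and the local
factors of the completion of $C$. It shows that $\fc$ is locally principal in
the semilocal ring $C$, hence principal.
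\end{proof}

\begin{lem}\label{l:bertini}
On any resolution $X$, we can choose $x$ so that $H$ is regular.
\end{lem}

\begin{proof}
Since $(E_iE_j)$ is negative definite, there is a cycle $W>0$ with $WE_i<0$ for
all $i$. Then $\cO_X(-W)$ is ample on the closed fiber, hence ample
\cite[4.7.1]{EGA}. Replacing $W$ by a multiple, we get an embedding
$X\subset\PP^n_A$ given by sections $x_0,\dots,x_n\in I_W$. By Bertini's
theorem, a general hyperplane $\sum c_jT_j=0$ of $\PP^n_k$ meets the reduced
curve $E$ transversally at finitely many smooth points. For $x=\sum c_jx_j$, the
corresponding hyperplane section of $X$ is $H=\di_X(x)-W$. By transversality, a
local equation of $E$ generates the maximal ideal of $\cO_{H,P}$ for each
$P\in H\cap E$.
\end{proof}

\section{Ideals lifted from a curve section}

In this section we fix $X$ and $x$, and keep the notation of
Subsection \ref{ss:curve}. Note that $x\in I_W$, so that $I_W/xA\subset B\subset C$.

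\begin{defn}[\textbf{Admissible element}]
An element $z\in A$ is \emph{admissible} if $x,z$ is a system of parameters and
$\bar zC\subset I_W/xA$. For such $z$, we put
\[
Q=(x,z),\qquad I=\{a\in A\mid \bar a\in\bar zC\}.
\]
Thus $Q\subset I\subset I_W$ and $I/xA=\bar zC$.
\end{defn}

The next theorem is the key to the existence of good ideals.

\begin{thm}\label{t:stable}
If $z$ is admissible, then $I^2=QI$, and $Q:I$ is the inverse image of $\fc$
in $A$.
\end{thm}

\begin{proof}
For $a\in A$, we have $aI\subset Q$ if and only if $\bar a\bar zC\subset\bar zB$,
that is, $\bar aC\subset B$. This proves the second assertion.

Let $u,v\in I$. Since $\bar u\bar v\in\bar z\cdot\bar zC$, we can write
\[
uv=zw+xa\qquad(w\in I,\ a\in A).
\]
It suffices to prove $\bar a\in\bar zC$, and this can be checked at each
$P\in H\cap E$. Let $t\in R=\cO_{X,P}$ be a local equation of $W$, and write
$x=th$ and $z=ts$. Then $R/hR=\cO_{H,P}$, and $t$ and $s$ are
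non-zero-divisors on this ring because $z$ is. Put $J=(h,s)R$.

An element of $I\subset I_W$ has the form $tb$ with $b\in R$ and
$tb\in(h,ts)R$, which forces $b\in J$. So $IR\subset tJ$, and
$tha=uv-zw\in t^2J^2$. Since $J^2=s^2R+hJ$, we obtain
\[
ha=ts^2r+thj\qquad(r\in R,\ j\in J).
\]
Reducing modulo $h$ gives $r\in hR$. Cancelling $h$, we conclude that
$a\in tJ=(x,z)R$. Hence $\bar a\in\bar z\cO_{H,P}$, as required.
\end{proof}

\begin{cor}\label{c:good}
If $\fc$ is a principal ideal of $C$ and $\fc\subset I_W/xA$, then the inverse
image of $\fc$ in $A$ is a good ideal.
\end{cor}

\begin{proof}
Write $\fc=\bar zC$ with $z\in I_W$. As $\fc$ has finite colength, $z$ is
admissible. Theorem \ref{t:stable} gives $I^2=QI$ and $Q:I=I$. In particular,
the parameter ideal $Q$ is a minimal reduction of $I$.
\end{proof}

\begin{thm}\label{t:pg}
If $z$ is admissible and $H$ is regular, then $I=I_Z$ for a $p_g$-cycle $Z$ on
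some resolution.
\end{thm}

\begin{proof}
We first arrange that the inclusion $I\cO_X\subset\cO_X(-W)$ is an equality.
It is one outside $E$, and also outside $H$, where $x$ generates $\cO_X(-W)$.
Suppose that it is strict at $P\in H\cap E$, so that
$I\cO_{X,P}\subset\m_P\cO_X(-W)_P$. Let $\pi\colon X'\to X$ be the blowing-up of
$P$, with exceptional curve $F$. Since $H$ is regular, its strict transform $H'$
is isomorphic to $H$, and
\[
\di_{X'}(x)=W'+H',\qquad W'=\pi^*W+F,\qquad I\subset I_{W'}.
\]
So we may replace $X$ by $X'$ without changing $C$, $z$ or $I$. This step
multiplies the invertible ideal $\cO_H(-W)$ of $C$ by the maximal ideal of $P$,
and thus makes it strictly smaller. But that ideal always contains $IC=\bar zC$,
which has finite colength. Hence after finitely many steps we have
$I\cO_X=\cO_X(-W)$.

Now $\cO_X(-W)$ is generated by global sections, and
$H^0(\cO_H(-W))=\bar zC=I/xA$. In particular, $I_W=I$. Consider the exact
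sequence
\begin{equation}\label{eq:H}
0\to\cO_X\xrightarrow{\ x\ }\cO_X(-W)\to\cO_H(-W)\to0.
\end{equation}
We have just seen that it is exact on global sections, and
$H^1(\cO_H(-W))=0$ because $H$ is affine. Therefore
$H^1(\cO_X)\cong H^1(\cO_X(-W))$, and $Z=W$ is a $p_g$-cycle.
\end{proof}

\section{Existence of $p_g$-cycles and good ideals}

To prove the main theorem, it remains to choose $x$ and $z$.

\begin{thm}\label{t:main}
The following hold.
\begin{enumerate}
\item Some resolution of $\Spec A$ carries a $p_g$-cycle.
\item If $A$ is Gorenstein and not regular, then $A$ has a good ideal.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X$ be a resolution on which $\m\cO_X=\cO_X(-M)$ is invertible.

(1) Choose $x$ as in Lemma \ref{l:bertini}, and extend it to a system of
parameters $x,y$. The $A$-module $C/(I_W/xA)$ has finite length, so it is killed
by $z=y^n$ for some $n\ge1$. Then $z$ is admissible, and Theorem \ref{t:pg}
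applies.

(2) The subspaces $I_{M+E_i}$ of $\m$ are proper and $k$ is infinite, so we can
choose $x\in\m$ outside all of them. Then $W=M$ and $I_W=\m$. By
Lemma \ref{l:principal} and Corollary \ref{c:good}, we need only show that
$\fc\subset\m/xA$, that is, $B\ne C$. If $B=C$, then $\m B=\m\cO_H$ is principal,
because $\m\cO_X$ is invertible and $B$ is local. Hence $\m$ is generated by two
elements, contrary to the assumption that $A$ is not regular.
\end{proof}

\begin{ex}
Let $A=k[[x,y,w]]/(x^d+y^d+w^d)$, where $d\ge2$ is invertible in $k$, and let $X$
be the blowing-up of $\m$. Then $\di_X(x)=E+H$, the curve $\Spec B$ consists of
$d$ lines, and $C\cong k[[y]]^d$. The conductor is $\m^{d-1}B=y^{d-1}C$. By
Corollary \ref{c:good} and Theorem \ref{t:pg}, $I=(x)+\m^{d-1}$ is a good
$p_g$-ideal, with minimal reduction $(x,y^{d-1})$. For $d=3$, this ideal appears
among the examples in \cite[Section 7]{OWY1}.
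\end{ex}

\section{Good $p_g$-ideals in non-Gorenstein singularities}

In the proof of Theorem \ref{t:main}(2), the curve $H$ was allowed to be
singular, and we did not claim that the good ideal is a $p_g$-ideal. We now
obtain this extra property, and at the same time drop the Gorenstein hypothesis.
The price is the Riemann--Roch formula for curves on $X$. The following argument
adapts the one used for rational singularities in
\cite[Lemma 5.5 and Proposition 5.7]{OWY1}; see also \cite[Lemma 4.2]{OWY3}.

\begin{prop}\label{p:minimal}
Assume that $A$ is not regular and that $X$ is the minimal resolution. Then
$\fc\subset I_W/xA$ for every nonzero $x\in\m$.
\end{prop}

\begin{proof}
Let $J\subset A$ be the inverse image of $\fc$, and let $V\ge0$ be the largest
cycle with $J\subset I_V$. Since $x\in J$, we have $D:=W-V\ge0$, and we must show
that $D=0$. As $k$ is infinite, there is $a\in J$ whose divisor on $X$ has
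exceptional part exactly $V$. Multiplication by $a$ gives a map of exact
sequences
\[
\begin{CD}
0 @>>> \cO_X(W) @>{x}>> \cO_X @>>> \cO_H @>>> 0\\
@. @VVV @VVV @VVV @.\\
0 @>>> \cO_X(D) @>{x}>> \cO_X(-V) @>>> \cO_H(-V) @>>> 0.
\end{CD}
\]
Let $\delta$ and $\delta'$ be the connecting maps from $H^0$ to $H^1$ of the two
rows. The induced map $\alpha\colon H^1(\cO_X(W))\to H^1(\cO_X(D))$ is
surjective, since the cokernel of the left vertical arrow is supported on the
strict transform of $a=0$, which is affine. For $c\in C$, the element
$\bar ac\in\fc$ lifts to $J\subset I_V$, so $\alpha\delta(c)=\delta'(\bar ac)=0$.
Thus $\alpha$ factors through the cokernel $H^1(\cO_X)$ of $\delta$, and
$h^1(\cO_X(D))\le p_g(A)$.

Suppose that $D>0$. By normality, $H^0(\cO_X(D))=A$. Hence the sequence
$0\to\cO_X\to\cO_X(D)\to\cO_D(D)\to0$ and the Riemann--Roch formula on $D$ give
\[
h^1(\cO_X(D))-p_g(A)=-\chi(\cO_D(D))=\frac{K_XD-D^2}{2},
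\]
where $K_X$ is the canonical divisor. This is positive, since $D^2<0$, and
$K_XE_i\ge0$ for all $i$ on the minimal resolution. This is a contradiction.
\end{proof}

\begin{thm}[cf.\ {\cite[Theorem 1.2]{OWY3}}]
If $A$ is not regular, then it has a good $p_g$-ideal. More precisely, let
$0\ne x\in\m$ be such that $H$ is regular on the minimal resolution. Then the
inverse image in $A$ of the conductor of $A/xA$ in its normalization is a good
$p_g$-ideal.
\end{thm}

\begin{proof}
Such an $x$ exists by Lemma \ref{l:bertini}. The ring $C$ is regular, semilocal
and one-dimensional, so it is the normalization of $B$, and $\fc$ is principal
in $C$. By Proposition \ref{p:minimal}, $\fc=\bar zC$ for an admissible $z$. Now
apply Corollary \ref{c:good} and Theorem \ref{t:pg}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed.,
Cambridge Stud. Adv. Math. 39, Cambridge Univ. Press, 1998.

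\bibitem{GIW}
S.~Goto, S.~Iai and K.-i.~Watanabe, \emph{Good ideals in Gorenstein local rings},
Trans. Amer. Math. Soc. \textbf{353} (2001), 2309--2346.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere
partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{11} (1961).

\bibitem{Li}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces
and unique factorization}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36}
(1969), 195--279.

\bibitem{Li2}
J.~Lipman, \emph{Desingularization of two-dimensional schemes},
Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem{OWY1}
T.~Okuma, K.-i.~Watanabe and K.~Yoshida, \emph{Good ideals and $p_g$-ideals in
two-dimensional normal singularities}, Manuscripta Math. \textbf{150} (2016),
499--520. Cited by the numbering of arXiv:1407.1590.

\bibitem{OWY2}
T.~Okuma, K.-i.~Watanabe and K.~Yoshida, \emph{Rees algebras and $p_g$-ideals in a
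two-dimensional normal local domain}, Proc. Amer. Math. Soc. \textbf{145} (2017),
39--47.

\bibitem{OWY3}
T.~Okuma, K.-i.~Watanabe and K.~Yoshida, \emph{A characterization of
two-dimensional rational singularities via core of ideals}, J. Algebra
\textbf{499} (2018), 450--468. Cited by the numbering of arXiv:1511.01553.

\bibitem{P1}
T.~J.~Puthenpurakal, \emph{On $p_g$-ideals}, Math. J. Okayama Univ. \textbf{63}
(2021); arXiv:1808.09130.

\bibitem{P2}
T.~J.~Puthenpurakal, \emph{On $p_g$-ideals in positive characteristic},
arXiv:2303.07090.

\end{thebibliography}

\end{document}
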